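\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[text={6in,9in},centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\id{\mathrm{id}}

\begin{document}

\title[Sums of distinct powers and the smallest Pisot number]{Gaps Between Sums of Distinct Powers and the Smallest Pisot Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
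For $1<q<2$, list the finite sums of distinct powers of $q$ as $0=x_0<x_1<\cdots$. Erd\H{o}s, Jo\'o and Komornik asked for which $q$ the gaps $x_{n+1}-x_n$ tend to zero. We prove that for $q\leq\sqrt2$ this happens exactly when $q$ is not a Pisot number, so that there are just two exceptions. In particular, the sharp threshold below which the gaps always vanish is the smallest Pisot number $1.3247\ldots$. The same number is the sharp threshold below which every interior point has a universal expansion. This answers questions of Sidorov and of Sidorov and Solomyak.

The bases left open by earlier work are the square roots of Pisot numbers. We treat them by combining a finite set of remainders with independent substitutions in disjoint blocks of digits. We also find the exact order of the gaps: if $q^k\leq2$ is the first power of $q$ that is a Pisot number, then $x_{n+1}-x_n$ is comparable to $n^{-1+1/k}$.
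\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and motivation}

Let $1<q<2$. The iterated function system (IFS) $\{x/q,(x+1)/q\}$ has attractor $I_q:=[0,1/(q-1)]$, and the codings of a point $x\in I_q$ are its \emph{expansions} $x=\sum_{i\geq1}a_iq^{-i}$ with $a_i\in\{0,1\}$. After magnification by $q^n$, the left endpoints of the level-$n$ cylinder intervals become sums of distinct powers of $q$. Together these sums form the \emph{spectrum}
\[
    X(q):=\Big\{\sum_{i=0}^{n-1}a_iq^i: n\geq1,\ a_i\in\{0,1\}\Big\}=\{0=x_0<x_1<x_2<\cdots\}.
\]
Set
\[
    \ell(q):=\liminf_{n\to\infty}(x_{n+1}-x_n)\quad\text{and}\quad L(q):=\limsup_{n\to\infty}(x_{n+1}-x_n).
\]
Thus $\ell(q)=0$ says that distinct cylinders nearly coincide somewhere, while $L(q)=0$ says that they do so everywhere.

The problem of deciding when these quantities vanish is due to Erd\H{o}s, Jo\'o and Komornik~\cite{EJK90,EJK98}. Recall that a \emph{Pisot number} is an algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. For such a base, $\ell(q)>0$ by Garsia's lemma~\cite{Gar62}. Building on work of Akiyama and Komornik~\cite{AK13}, Feng~\cite{Fen16} proved that $\ell(q)=0$ for all other $q\in(1,2)$.

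Less is known about $L(q)$. It equals $1$ when $q$ is at least the golden ratio $\varphi$~\cite{EJK90}, and Komornik conjectured that it vanishes for every non-Pisot $q<\varphi$; see~\cite[Section 1]{Fen16}. Erd\H{o}s and Komornik~\cite{EK98} proved that $L(q)=0$ for $q\leq2^{1/4}$, with one possible exception. Akiyama and Komornik~\cite{AK13} covered all $q\leq2^{1/3}=1.2599\ldots$. Sidorov and Solomyak~\cite{SS11} treated further classes of bases below $\sqrt2$, and Feng~\cite[Theorem 1.4]{Fen16} showed that
\begin{equation}\label{eq:feng}
    1<q<\sqrt2\ \text{ and }\ q^2\text{ is not a Pisot number}\quad\Longrightarrow\quad L(q)=0.
\end{equation}

By a theorem of Siegel~\cite{Sie44}, the only Pisot numbers in $(1,\sqrt2\,]$ are the roots
\[
    \theta_0=1.3247\ldots\ \text{ of }\ x^3-x-1\qquad\text{and}\qquad\theta_1=1.3802\ldots\ \text{ of }\ x^4-x^3-1.
\]
The guess that $L(q)=0$ for all $q<\theta_0$ is attributed to Erd\H{o}s and Jo\'o; see~\cite[Problem 1096]{Blo}. It does not follow from the results above. Indeed, Pisot numbers accumulate at $\varphi$, so~\eqref{eq:feng} misses infinitely many bases near $\sqrt\varphi=1.2720\ldots$. Sidorov and Solomyak~\cite[Section 4]{SS11} asked whether $L(\sqrt\varphi)=0$ and, more generally, whether $\ell(q)=0$ implies $L(q)=0$ for $q<\sqrt2$.

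\subsection{The sharp threshold}

Our main result answers all three questions affirmatively.

\begin{theorem}\label{thm:main}
    Let $1<q\leq\sqrt2$. Then $L(q)=0$ if and only if $q$ is not a Pisot number, that is, if and only if $q\notin\{\theta_0,\theta_1\}$. In particular, $\theta_0$ is the smallest base with $L(q)>0$.
\end{theorem}

This proves Komornik's conjecture on $(1,\sqrt2\,]$. We do not settle it on $(\sqrt2,\varphi)$.

An expansion is \emph{universal} if it contains every finite binary word. Sidorov~\cite{Sid03} asked for the largest $q_0$ such that, for every $q\in(1,q_0)$, each interior point of $I_q$ has a universal expansion.

\begin{corollary}\label{cor:universal}
    Let $1<q\leq\sqrt2$. Every interior point of $I_q$ has a universal expansion if and only if $q\notin\{\theta_0,\theta_1\}$. Consequently, $q_0=\theta_0$.
\end{corollary}

\subsection{Finite remainder sets and repeated near-overlaps}

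Separating even and odd powers gives
\begin{equation}\label{eq:split}
    X(q)=X(q^2)+qX(q^2).
\end{equation}
The proof of~\eqref{eq:feng} rests on an argument from~\cite{EJK98}, in which one summand supplies a long cluster of close points and the other moves this cluster to any desired location. When $q^2$ is a Pisot number, both summands are uniformly discrete. Close points then arise only from the two summands together, and nothing is left over to move them.

We overcome this for general alphabets. For $\beta>1$ and $m\geq1$, write
\[
    X^m_n(\beta):=\Big\{\sum_{i=0}^{n-1}a_i\beta^i:a_i\in\{0,\ldots,m\}\Big\}\quad\text{and}\quad X^m(\beta):=\bigcup_{n\geq0}X^m_n(\beta).
\]
An unbounded locally finite subset of $[0,\infty)$ has \emph{vanishing gaps} if the distance between its consecutive points tends to zero.

\begin{theorem}\label{thm:digit}
    Let $\beta\leq m+1$ be a Pisot number and let $\xi>0$. Then $X^m(\beta)+\xi X^1(\beta)$ has vanishing gaps if and only if $\xi\notin\Q(\beta)$.
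\end{theorem}

The second summand may be very sparse, since it has only two digits however large $\beta$ is.

The proof resembles a mechanism used by Simon and Xiao~\cite{SX26} to study coding multiplicity. For commensurable systems with a finite critical set, they use the pigeonhole principle to find two cylinders of equal ratio meeting along a common word. They then reproduce this coincidence by changing the common word~\cite[Theorem 1.2]{SX26}. They also make substitutions independently in disjoint blocks of digits to obtain a full binary family of codings~\cite[Proposition 1.5]{SX26}.

In our setting, a finite set of greedy remainders is analogous to the finite critical set. Two sums with the same remainder give a near-overlap of prescribed size at a prescribed place. This near-overlap survives any common continuation, so we can repeat the construction in disjoint blocks and add the displacements. Adding small displacements is itself a familiar device; see~\cite{EJK98,FHOR15}. What is needed here is simultaneous control of their size and location. The finiteness of the remainder set, which comes from the arguments of Garsia~\cite{Gar62} and Meyer~\cite{Mey72}, provides this control.

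\subsection{The order of the gaps}

For the new bases in Theorem~\ref{thm:main}, every gap is comparable to the local average gap. The same holds for higher roots of Pisot numbers.

\begin{theorem}\label{thm:order}
    Let $q>1$ and $m\geq1$. Suppose that $k$ is the least positive integer for which $q^k$ is a Pisot number, and that $q^k\leq m+1$. Then the points $0=x_0<x_1<\cdots$ of $X^m(q)$ satisfy
    \[
        x_{n+1}-x_n\approx x_n^{1-k}\approx n^{-1+1/k},\quad\forall n\geq1.
    \]
\end{theorem}

For example, the gaps of $X(\sqrt\varphi)$ have order $n^{-1/2}$. Theorem~\ref{thm:order} uses Barge's theorem~\cite{Bar18} that Pisot numbers are weakly finitary. Theorems~\ref{thm:main} and~\ref{thm:digit} are proved without it.

\subsection{Organization of the paper}

Section~\ref{sec:overlap} gives a criterion for vanishing gaps that is valid in every base. Section~\ref{sec:pisot} verifies it in the setting of Theorem~\ref{thm:digit} and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:universal}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}. We close with two open questions.

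\smallskip
\noindent{\bf Notation}. The integers $2,3,\ldots$ count as Pisot numbers. For positive quantities, $A\lesssim B$ means that $A/B$ is bounded by a constant depending only on the base and the digits, and $A\approx B$ means that $A\lesssim B\lesssim A$. An embedding of a number field is always an embedding into $\mathbb C$.

\section{Near-overlaps and vanishing gaps}
\label{sec:overlap}

\subsection{Preliminaries}

Fix $\beta>1$ and a finite set $D\subset[0,\infty)$ containing $0$ and at least one other digit. Put
\[
    S_n:=\Big\{\sum_{i=0}^{n-1}d_i\beta^i:d_i\in D\Big\}\quad\text{and}\quad S:=\bigcup_{n\geq0}S_n,
\]
with $S_0=\{0\}$. Concatenation of words corresponds to the identity
\begin{equation}\label{eq:concat}
    S_{n+j}=\beta^jS_n+S_j.
\end{equation}
For $D=\{0,\ldots,m\}$ we have the following standard fact.

\begin{lemma}\label{lem:greedy}
    Let $\beta\leq m+1$ and $c:=m/(\beta-1)$. For every $z\in[0,c(\beta^n-1)]$ there is $v\in X^m_n(\beta)$ with $0\leq z-v<1$.
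\end{lemma}
\begin{proof}
    The extreme points of $X^m_n(\beta)$ are $0$ and $c(\beta^n-1)$, so it suffices to show that consecutive points differ by at most $1$. If this holds for $n$, then consecutive points of $\beta X^m_n(\beta)$ differ by at most $m+1$. Since $X^m_{n+1}(\beta)=\beta X^m_n(\beta)+\{0,\ldots,m\}$, it holds for $n+1$.
\end{proof}

\subsection{Substitutions in disjoint blocks}

\begin{definition}\label{def:unc}
    The pair $(\beta,D)$ satisfies the \emph{uniform near-overlap condition} (UNC) if there are an interval $J=[a,b]$ with $0<\beta a\leq b$ and constants $K\geq1$, $\eta_0>0$ with the following property. For each $0<\eta\leq\eta_0$ there is $n_1(\eta)$ such that, for all $n\geq n_1(\eta)$ and $x\in J$, one can find $y\in S_n$ and $\delta\in[\eta,K\eta]$ with
    \[
        y+\delta\in S_n\quad\text{and}\quad\beta^nx-y\in J.
    \]
\end{definition}

Two features matter: $K$ does not depend on $\eta$, and the near-overlap is available at every large level. Together they let us align the displacements coming from different blocks.

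\begin{proposition}\label{prop:amplify}
    If $(\beta,D)$ satisfies the UNC, then $S$ has vanishing gaps.
\end{proposition}
\begin{proof}
    We claim that for every $k\geq1$ and $0<\eta\leq\eta_0$ there is $n_k(\eta)$ with the following property. For all $n\geq n_k(\eta)$ and $x\in J$, there are $y$ and $\delta_1,\ldots,\delta_k\in[\eta,K\eta]$ such that
    \begin{equation}\label{eq:cube}
        \beta^nx-y\in J\quad\text{and}\quad y+\sum_{i=1}^k\varepsilon_i\delta_i\in S_n,\quad\forall(\varepsilon_i)\in\{0,1\}^k.
    \end{equation}
    For $k=1$ this is the UNC. Assume the claim for $k$, fix $\eta$, and set
    \[
        j:=n_1(\eta)\quad\text{and}\quad n_{k+1}(\eta):=j+n_k(\beta^{-j}\eta).
    \]
    Let $n\geq n_{k+1}(\eta)$ and $x\in J$. The induction hypothesis at level $n-j$, with $\beta^{-j}\eta$ in place of $\eta$, provides $y'$ and $\delta_1',\ldots,\delta_k'\in[\beta^{-j}\eta,K\beta^{-j}\eta]$. The point $x':=\beta^{n-j}x-y'$ lies in $J$. So the UNC at level $j$, applied to $x'$, provides $y''$ and $\delta_{k+1}\in[\eta,K\eta]$.

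    Put $y:=\beta^jy'+y''$ and $\delta_i:=\beta^j\delta_i'$ for $i\leq k$. Then every $\delta_i$ lies in $[\eta,K\eta]$, and $\beta^nx-y=\beta^jx'-y''\in J$. Moreover, by~\eqref{eq:concat},
    \[
        y+\sum_{i=1}^{k+1}\varepsilon_i\delta_i=\beta^j\Big(y'+\sum_{i=1}^k\varepsilon_i\delta_i'\Big)+(y''+\varepsilon_{k+1}\delta_{k+1})\in\beta^jS_{n-j}+S_j=S_n.
    \]
    This proves the claim.

    Now fix $0<\eta\leq\eta_0$ and an integer $k\geq b/\eta$. Since $[a,\beta a]\subset J$, every $t\geq a\beta^{n_k(\eta)}$ can be written as $\beta^nx$ with $x\in J$ and $n\geq n_k(\eta)$. By~\eqref{eq:cube}, the points
    \[
        y,\quad y+\delta_1,\quad y+\delta_1+\delta_2,\quad\ldots,\quad y+\delta_1+\cdots+\delta_k
    \]
    belong to $S$. They increase in steps of at most $K\eta$. The first is less than $t$, and the last is at least $y+k\eta\geq y+b\geq t$. Hence $S$ meets $[t,t+K\eta]$ for all large $t$. As $\eta$ is arbitrarily small, the gaps of $S$ tend to zero.
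\end{proof}

\section{Pisot bases with an irrational digit}
\label{sec:pisot}

In this section and the next, $\beta\leq m+1$ is a Pisot number of degree $d$. We abbreviate $X^m_n(\beta)$ and $X^m(\beta)$ to $X^m_n$ and $X^m$, and keep the notation $c=m/(\beta-1)$. For $z\in\Q(\beta)$, let $|z|_*$ be the maximum of $|\sigma(z)|$ over the embeddings $\sigma\neq\id$ of $\Q(\beta)$. When $d=1$ we set $|z|_*=0$.

\subsection{The finite set of remainders}

There are only finitely many algebraic integers of degree at most $d$ whose conjugates all lie in a given disc. Therefore
\begin{equation}\label{eq:finite}
    \#\{z\in\Z[\beta]:|z|\leq C,\ |z|_*\leq C\}<\infty,\quad\forall C>0.
\end{equation}
Since $|\beta|_*<1$, every $v\in X^m$ satisfies $|v|_*\leq B:=m/(1-|\beta|_*)$. Define the \emph{remainder set}
\[
    F:=\{f\in\Z[\beta]:0\leq f<1,\ |f|_*\leq1+B\}.
\]
It contains $0$ and is finite by~\eqref{eq:finite}.

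\begin{lemma}\label{lem:remainder}
    If $z\in\Z[\beta]$, $|z|_*\leq1$ and $0\leq z\leq c(\beta^n-1)$, then $z\in X^m_n+F$.
\end{lemma}
\begin{proof}
    Take $v$ from Lemma~\ref{lem:greedy}. Then $z-v\in\Z[\beta]\cap[0,1)$ and $|z-v|_*\leq1+B$.
\end{proof}

\subsection{Approximation with bounded conjugates}

We use Pisot's theorem~\cite[Chapter I, Theorem A]{Sal63}: if $\lambda\neq0$ is real and $\sum_{i\geq0}\dist(\lambda\beta^i,\Z)^2<\infty$, then $\lambda\in\Q(\beta)$.

\begin{lemma}\label{lem:approx}
    Let $\xi\in\R\setminus\Q(\beta)$. For every $\varepsilon>0$ there is $N$ such that, for each $t\in\R$, one can find $u\in X^1_N$ and $z\in\Z[\beta]$ with
    \[
        |z|_*\leq1\quad\text{and}\quad|z+\xi u-t|\leq\varepsilon.
    \]
\end{lemma}
\begin{proof}
    Let $p$ be the minimal polynomial of $\beta$ and write
    \[
        \frac{p(T)}{p'(\beta)(T-\beta)}=\sum_{j=0}^{d-1}e_jT^j.
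    \]
    This polynomial equals $1$ at $\beta$ and vanishes at the other conjugates of $\beta$. The number $p'(\beta)e_j$ is a monic integer polynomial in $\beta$ of degree $d-1-j$. So $e_0,\ldots,e_{d-1}$ is a basis of $\Q(\beta)$ over $\Q$. Put $\mathbf e:=(e_0,\ldots,e_{d-1})$.

    Let $\mu_N$ be the distribution of $\xi\big(\sum_{i<N}a_i\beta^i\big)\mathbf e$ in $\R^d/\Z^d$, where the $a_i$ are independent and uniform in $\{0,1\}$. For $\mathbf h\in\Z^d\setminus\{0\}$, the number $\mathbf h\cdot\mathbf e$ is a non-zero element of $\Q(\beta)$, so $\lambda:=\xi\,\mathbf h\cdot\mathbf e\notin\Q(\beta)$. By Pisot's theorem,
    \[
        |\widehat{\mu_N}(\mathbf h)|=\prod_{i<N}|\cos(\pi\lambda\beta^i)|\leq\exp\Big(-\sum_{i<N}\dist(\lambda\beta^i,\Z)^2\Big)\to0.
    \]
    Thus $\mu_N$ converges weakly to the Haar measure. Set $\varepsilon':=\min\{1,\varepsilon\}/(d\beta^d)$ and choose $N$ so that the support of $\mu_N$ is $\varepsilon'$-dense in the maximum norm.

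    Given $t$, there are then $u\in X^1_N$ and integers $n_0,\ldots,n_{d-1}$ such that the numbers $\rho_j:=n_j-(t-\xi u)e_j$ satisfy $|\rho_j|\leq\varepsilon'$. Let $z:=\sum_jn_j\beta^j$. By the choice of the $e_j$,
    \[
        z-(t-\xi u)=\sum_j\rho_j\beta^j\quad\text{and}\quad\sigma(z)=\sum_j\rho_j\sigma(\beta)^j,\quad\forall\sigma\neq\id.
    \]
    Both sums have modulus at most $d\beta^d\varepsilon'=\min\{1,\varepsilon\}$.
\end{proof}

\subsection{Near-overlaps from equal remainders}

The point $z$ in Lemma~\ref{lem:approx} need not lie in $X^m$. Rounding it to $X^m$ introduces an error of order one, but this error takes only finitely many values. It therefore cancels in a suitable difference.

\begin{proposition}\label{prop:unc}
    Let $\beta<m+1$ and let $\xi>0$ with $\xi\notin\Q(\beta)$. Then $(\beta,D)$ satisfies the UNC for $D:=\{0,\ldots,m\}+\{0,\xi\}$.
\end{proposition}
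\begin{proof}
    Here $S_n=X^m_n+\xi X^1_n$. Since $c>1$, we may choose $\gamma>0$ with $1+3\gamma<c$ and $\beta\gamma\leq1$. Set
    \[
        J:=[\gamma,1+3\gamma],\quad r:=\#F,\quad K:=2r+1,\quad\eta_0:=\gamma/K.
    \]
    Fix $0<\eta\leq\eta_0$, and let $N$ be given by Lemma~\ref{lem:approx} with $\varepsilon=\eta/2$. For $n\geq N$ and $x\in J$, consider the $r+1$ targets
    \[
        t_i:=\beta^nx-2\gamma+2i\eta,\quad0\leq i\leq r.
    \]
    Choose $u_i\in X^1_N$ and $z_i\in\Z[\beta]$ with $|z_i|_*\leq1$ and
    \[
        z_i+\xi u_i=t_i+\rho_i,\quad|\rho_i|\leq\eta/2.
    \]
    The difference $|z_i-\beta^nx|$ is bounded independently of $n$ and $x$. Since $J$ is a compact subset of $(0,c)$, we have $0\leq z_i\leq c(\beta^n-1)$ once $n$ exceeds some $n_1(\eta)$ that does not depend on $x$. By Lemma~\ref{lem:remainder}, $z_i=v_i+f_i$ with $v_i\in X^m_n$ and $f_i\in F$. Hence
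    \[
        y_i:=v_i+\xi u_i=t_i+\rho_i-f_i\in S_n.
    \]

    By the pigeonhole principle, $f_i=f_j$ for some $i<j$. For these indices,
    \[
        \delta:=y_j-y_i=2(j-i)\eta+\rho_j-\rho_i\in[\eta,K\eta].
    \]
    Finally, $\beta^nx-y_i=2\gamma+f_i-(2i\eta+\rho_i)$. This lies in $J$ because $0\leq f_i<1$ and $|2i\eta+\rho_i|\leq K\eta\leq\gamma$. So $y=y_i$ and $\delta$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digit}]
    Suppose first that $\xi\notin\Q(\beta)$. If $\beta<m+1$, combine Propositions~\ref{prop:unc} and~\ref{prop:amplify}. If $\beta=m+1$, then $X^m$ is the set of non-negative integers. In this case the integer $z$ in Lemma~\ref{lem:approx} belongs to $X^m$ for all large $t$, and the conclusion is immediate.

    Suppose next that $\xi\in\Q(\beta)$, and choose a positive integer $M$ with $M\xi\in\Z[\beta]$. For $y,y'\in X^m+\xi X^1$, the number $M(y-y')$ lies in $\Z[\beta]$ and $|M(y-y')|_*$ is uniformly bounded. By~\eqref{eq:finite}, the non-zero differences are bounded away from $0$.
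\end{proof}

\subsection{The sharp threshold}

To apply Theorem~\ref{thm:digit} to~\eqref{eq:split}, we need the following elementary observation.

\begin{lemma}\label{lem:degree}
    Let $q>1$, and suppose that $k$ is the least positive integer for which $\beta:=q^k$ is a Pisot number. Then $[\Q(q):\Q(\beta)]=k$.
\end{lemma}
\begin{proof}
    The minimal polynomial of $q$ over $\Q(\beta)$ divides $T^k-\beta$. Let $h\leq k$ be its degree. Its constant term is real and has modulus $q^h$, so $q^h\in\Q(\beta)$. For every embedding $\sigma\neq\id$ of $\Q(\beta)$ we have $|\sigma(q^h)|^k=|\sigma(\beta)|^h<1$. Thus the algebraic integer $q^h$ is a Pisot number, and $h=k$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $q$ is a Pisot number, then $X(q)$ is uniformly discrete by~\eqref{eq:finite}, so $L(q)>0$. Assume that $q$ is not a Pisot number. If $q^2$ is not a Pisot number either, then $q<\sqrt2$ and~\eqref{eq:feng} applies. Otherwise $\beta:=q^2\leq2$ is a Pisot number, and $q\notin\Q(\beta)$ by Lemma~\ref{lem:degree}. Theorem~\ref{thm:digit} with $m=1$ and $\xi=q$, together with~\eqref{eq:split}, gives $L(q)=0$.
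\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
    Erd\H{o}s and Komornik~\cite{EK98} proved that if $L(q)=0$, then every interior point of $I_q$ has a universal expansion; see also~\cite[Theorem 2.4]{Bak14}. By Theorem~\ref{thm:main}, this covers all $q\notin\{\theta_0,\theta_1\}$.

    The converse is also from~\cite{EK98}, and we recall the argument. Let $q\in\{\theta_0,\theta_1\}$ and let $(a_i)$ be an expansion of the interior point $1$. The remainders $q^n-\sum_{i\leq n}a_iq^{n-i}$ lie in $I_q\cap\Z[q]$ and have bounded conjugates, so they form a finite set by~\eqref{eq:finite}. The remainders of a universal expansion are dense in $I_q$. Hence $(a_i)$ is not universal.
\end{proof}

\section{The order of the gaps}
\label{sec:order}

\subsection{Absorbing the remainders}

Let $\mathrm{Fin}(\beta)$ be the set of non-negative numbers whose greedy expansion in base $\beta$ is finite. The following property is called \emph{weak finiteness}; see~\cite{ARS04} for background.

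\begin{theorem}[{\cite{Bar18}}]\label{thm:barge}
    Let $\beta$ be a Pisot number. For every positive $z\in\Z[\beta^{-1}]$ and every $\varepsilon>0$, there is $u\in\mathrm{Fin}(\beta)$ with $u<\varepsilon$ and $z+u\in\mathrm{Fin}(\beta)$.
\end{theorem}

Note that $\Z[\beta]\subset\Z[\beta^{-1}]$, because $\beta$ is an algebraic integer. We remove the finitely many remainders one at a time, using a new block of digits for each. The argument is close to Akiyama's use of weak finiteness to find exclusive inner points of Pisot tiles~\cite{Aki02}.

\begin{lemma}\label{lem:contain}
    There are $j\geq0$ and $y_0\in X^m$ such that $y_0+\beta^jz\in X^m$ for every $z\in\Z[\beta]$ with $z\geq0$ and $|z|_*\leq1$.
\end{lemma}
\begin{proof}
    Write $F=\{f_1,\ldots,f_r\}$ with $f_1=0$. We construct $j_i\geq0$ and non-negative $w_i\in\Z[\beta^{-1}]$ such that
    \begin{equation}\label{eq:absorb}
        w_i+\max F<1\quad\text{and}\quad w_i+f_l\in\beta^{-j_i}X^m_{j_i},\quad\forall l\leq i.
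    \end{equation}
    Start with $w_1=0$ and $j_1=0$. Given $w_i$ and $j_i$ with $i<r$, Theorem~\ref{thm:barge} provides $u\in\mathrm{Fin}(\beta)$ with
    \[
        u<\min\{\beta^{-j_i},\,1-w_i-\max F\}\quad\text{and}\quad w_i+f_{i+1}+u\in\mathrm{Fin}(\beta).
    \]
    Put $w_{i+1}:=w_i+u$. Greedy digits are less than $\beta$, and hence at most $m$. Since $u<\beta^{-j_i}$ and $w_{i+1}+f_{i+1}<1$, for a sufficiently large $j_{i+1}$ we have
    \[
        u\in\beta^{-j_{i+1}}X^m_{j_{i+1}-j_i}\quad\text{and}\quad w_{i+1}+f_{i+1}\in\beta^{-j_{i+1}}X^m_{j_{i+1}}.
    \]
    For $l\leq i$, the digits of $u$ and those of $w_i+f_l$ occupy disjoint blocks. So~\eqref{eq:concat} gives $w_{i+1}+f_l\in\beta^{-j_{i+1}}X^m_{j_{i+1}}$, and~\eqref{eq:absorb} holds for $i+1$.

    Set $j:=j_r$ and $y_0:=\beta^jw_r$. Then $y_0+\beta^jF\subset X^m_j$, and in particular $y_0\in X^m$. By Lemma~\ref{lem:remainder}, each $z$ in the statement has the form $v+f$ with $v\in X^m$ and $f\in F$. Therefore
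    \[
        y_0+\beta^jz=\beta^jv+(y_0+\beta^jf)\in\beta^jX^m+X^m_j=X^m.\qedhere
    \]
\end{proof}

\begin{remark}
    Lemma~\ref{lem:contain}, together with Lemma~\ref{lem:approx} applied to $\beta^{-j}\xi$, gives a second proof of the sufficiency in Theorem~\ref{thm:digit}. Unlike the first, it depends on Theorem~\ref{thm:barge}.
\end{remark}

\subsection{Lattice points in thin boxes}

The next lemma is a standard consequence of Minkowski's convex body theorem. We include the proof.

\begin{lemma}\label{lem:box}
    Let $q$ be a real algebraic integer, and let $\tau$ range over the embeddings of $\Q(q)$. There is $C_0>0$ with the following property. If positive numbers $r_\tau$ satisfy $r_{\bar\tau}=r_\tau$ and $\prod_\tau r_\tau\geq C_0$, then for every $t\in\R$ there is $w\in\Z[q]$ with
    \[
        |w-t|\leq r_{\id}\quad\text{and}\quad|\tau(w)|\leq r_\tau,\quad\forall\tau\neq\id.
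    \]
\end{lemma}
\begin{proof}
    The ring $\Z[q]$ embeds as a lattice in the real vector space $V:=\{(v_\tau):v_{\bar\tau}=\overline{v_\tau}\}$. Let $C_1$ be its covering radius in the maximum norm. The symmetric convex body $\{v\in V:|v_\tau|\leq r_\tau/C_1\text{ for all }\tau\}$ has volume proportional to $\prod_\tau r_\tau$. If $C_0$ is large enough, it therefore contains a non-zero $\alpha\in\Z[q]$. Choose $\gamma\in\Z[q]$ with $|\gamma-t/\alpha|\leq C_1$ and $|\tau(\gamma)|\leq C_1$ for $\tau\neq\id$. Then $w:=\alpha\gamma$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
    Put $\beta:=q^k$. By Lemma~\ref{lem:degree}, each embedding $\sigma$ of $\Q(\beta)$ has $k$ extensions $\tau$ to $\Q(q)$, and the numbers $\tau(q)$ are the $k$-th roots of $\sigma(\beta)$. Call $\tau$ \emph{large} if it extends the identity, and \emph{small} otherwise. There are $k$ large embeddings, for which $|\tau(q)|=q$. For the small ones, $|\tau(q)|<1$.

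    We begin with the lower bound. If $x\in X^m(q)$, then $|\tau(x)|\leq x$ for large $\tau$, because the digits are non-negative, and $|\tau(x)|\lesssim1$ for small $\tau$. The non-zero algebraic integer $x_{n+1}-x_n$ has norm of modulus at least $1$. Also $x_{n+1}\leq x_n+1\leq2x_n$ for $n\geq1$, by Lemma~\ref{lem:greedy}. Hence
    \[
        1\lesssim(x_{n+1}-x_n)\,x_n^{k-1}.
    \]

    For the upper bound, every $w\in\Z[q]$ can be written as $w=\sum_{i<k}q^iz_i$ with $z_i\in\Z[\beta]$. Summing over roots of unity gives
    \begin{equation}\label{eq:invert}
        \sigma(z_i)=\frac1k\sum_{\tau\text{ extends }\sigma}\tau(q)^{-i}\tau(w),\quad0\leq i<k.
    \end{equation}
    For $t>0$, apply Lemma~\ref{lem:box} with
    \[
        r_{\id}=Ct^{1-k},\qquad r_\tau=\frac t{2k}\ \text{ for large }\tau\neq\id,\qquad r_\tau=|\tau(q)|^k\ \text{ for small }\tau.
    \]
    The product of these radii does not depend on $t$, and it exceeds $C_0$ for a suitable constant $C$. Let $w$ be the resulting point. Then~\eqref{eq:invert} gives $|z_i|_*\leq1$. Once $t$ is so large that $Ct^{1-k}\leq t/2$, it also gives
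    \[
        kq^iz_i\geq w-(k-1)\frac t{2k}>0.
    \]
    So Lemma~\ref{lem:contain} applies to every $z_i$. Writing $y_1:=y_0\sum_{i<k}q^i$, we obtain
    \[
        y_1+\beta^jw=\sum_{i<k}q^i(y_0+\beta^jz_i)\in\sum_{i<k}q^iX^m(\beta)=X^m(q).
    \]
    Taking $t=\beta^{-j}(s-y_1)$ shows that $\dist(s,X^m(q))\lesssim s^{1-k}$ for all large $s$. When $s$ is the midpoint of $[x_n,x_{n+1}]$, this yields $x_{n+1}-x_n\lesssim x_n^{1-k}$.

    We have shown that $x_{n+1}-x_n\approx x_n^{1-k}$. Consequently $x_{n+1}^k-x_n^k\approx1$, and summation gives $x_n\approx n^{1/k}$.
\end{proof}

\section{Open questions}

Our arguments suggest the following two questions.

\begin{question}
    Let $\beta\in(2,\varphi^2)$ be a Pisot number and suppose that $q=\sqrt\beta$ is not a Pisot number. Is $L(q)=0$?
\end{question}

This is a special case of Komornik's conjecture; an example is $\beta=1+\sqrt2$. Proposition~\ref{prop:amplify} remains valid, and so does the splitting~\eqref{eq:split}. However, $X(\beta)$ has unbounded gaps when $\beta>2$, so the remainder set is no longer finite.

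\begin{question}
    For which $q\in(1,\varphi)$ is there $\alpha\geq0$ such that the gaps of $X(q)$ satisfy $x_{n+1}-x_n\approx x_n^{-\alpha}$?
\end{question}

By Theorem~\ref{thm:order}, this holds whenever some power of $q$ is a Pisot number not exceeding $2$. The lower bound comes from the norm of a gap. The upper bound uses a splitting into spectra of a Pisot base, which is not available for other algebraic integers.

\end{document}
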